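\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}[lemma]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}

\title[Monotonicity in the first Heisenberg group]
{Monotonicity of the perimeter for minimal surfaces in the first Heisenberg group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Danielli, Garofalo and Nhieu proved that the perimeter ratio of a graphical
strip in $\HH^1$ is monotone in Kor\'anyi balls centred on the axis of the
strip. We extend their theorem to every properly embedded noncharacteristic
$C^2$ minimal surface and to every centre. We use an explicit gauge that
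depends on the horizontal normal, is uniformly comparable to the Kor\'anyi
gauge, and equals it in their setting. For arbitrary $C^2$ area-stationary
surfaces in a ball, with no assumption on the characteristic set, we prove that
the Kor\'anyi ratio is monotone up to a universal factor, and we obtain a
universal cubic lower bound for the perimeter. Exact monotonicity of the
Kor\'anyi ratio is false, even for the strip $x=yt$.
\end{abstract}
\maketitle

\section{Introduction}

Let $\HH^1=\mathbb C\times\R$, with points $(z,t)$, $z=x+iy$, product
\[
(z,t)(z',t')=\big(z+z',\,t+t'+\tfrac12\operatorname{Im}(\bar zz')\big),
\]
and dilations $\delta_r(z,t)=(rz,r^2t)$. The fields
$X=\partial_x-\frac y2\partial_t$ and $Y=\partial_y+\frac x2\partial_t$ span the
horizontal distribution. We declare $X,Y,T=\partial_t$ orthonormal. The
Kor\'anyi gauge is $\|(z,t)\|=(|z|^4+16t^2)^{1/4}$. We write
$B(q_0,R)=\{q:\|q_0^{-1}q\|<R\}$, with $B(q_0,\infty)=\HH^1$.

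A \emph{surface in} an open set $U$ is a relatively closed embedded $C^2$
surface $S\subset U$ without boundary. Its perimeter measure $\sigma_H$ is the
Riemannian area weighted by the length of the horizontal part of the unit
normal. The characteristic set $\Sigma$ is the set where this weight vanishes.
The horizontal curves foliating $S\setminus\Sigma$ are straight segments exactly
when $S$ is \emph{$H$-minimal}. The surface is \emph{area-stationary} if the
first variation of $\sigma_H$ vanishes for all compactly supported variations.
By \cite{RR}, this means that $S$ is $H$-minimal and that the segments meet the
curves contained in $\Sigma$ orthogonally. The two notions therefore agree when
$\Sigma$ is discrete.

Given a centre $q_0$, put
\[
A(r)=\sigma_H(S\cap B(q_0,r)),\qquad \omega=\int_0^1(1-v^2)^{1/4}\,dv .
\]
A vertical plane through $q_0$ has $A(r)=\omega r^3$.

\subsection*{Previous results}
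Danielli, Garofalo and Nhieu \cite{DGN} asked whether $A(r)/r^3$ is
nondecreasing on $H$-minimal surfaces. They proved that it is, and that
$A(r)\ge\omega r^3$, when $S$ is a \emph{graphical strip} $\{x=yG(t)\}$ with
$G'\ge0$ and $q_0$ lies on the $t$-axis.

Montefalcone \cite{M1,M2} proved monotonicity inequalities for general
hypersurfaces in Carnot groups. They contain additional terms that need not
vanish on $H$-minimal surfaces. Perimeter \emph{minimizers} satisfy two-sided
density bounds by comparison arguments \cite[\S5]{Mo}. Those arguments do not
apply to stationary surfaces, and nonplanar graphical strips are already unstable
\cite{DGNP}. Rivi\`ere \cite{Ri} proved an almost monotonicity formula for a
different problem, that of Legendrian surfaces in $\HH^2$. The lack of a
monotonicity formula for hypersurfaces is still named as a basic obstruction in
\cite{GV}. I know of no earlier extension of the theorem of \cite{DGN} to
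general surfaces or centres.

\subsection*{New results}
Let $q\in S\setminus\Sigma$ and write $q_0^{-1}q=(z,t)$. Let $e\in\mathbb C$ be
the projection of a unit horizontal vector tangent to $S$ at $q$. Define real
numbers $s,p,\tau$ and the \emph{adapted gauge} $\rho$ by
\begin{equation}\label{gauge}
z=(s+ip)e,\qquad \tau=t+\tfrac12ps,\qquad
\rho=\big((s^2+2p^2)^2+16\tau^2\big)^{1/4}.
\end{equation}
Thus $p$ is the component of $z$ along the horizontal normal. The value of
$\rho$ does not depend on the sign of $e$. If $p=0$ then $\rho=\|q_0^{-1}q\|$,
and we show in Section 2 that always
\begin{equation}\label{compare}
\tfrac34\|q_0^{-1}q\|^2\le\rho^2\le\tfrac{13}6\|q_0^{-1}q\|^2 .
\end{equation}
Set
\[
\Theta(r)=r^{-3}\,\sigma_H\big(\{q\in S\setminus\Sigma:\rho(q)<r\}\big).
\]

\begin{mainthm}\label{A}
Let $q_0\in\HH^1$ and $0<R\le\infty$. Let $S$ be an $H$-minimal surface in
$B(q_0,R)$ whose characteristic points, if any, are isolated. Then
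\[
r\longmapsto\big(1+2r^2/R^2\big)^{3/2}\,\Theta(r)
\]
is nondecreasing on $(0,R/2)$, and it is at least $\omega$ if $q_0\in S$.

In particular, if $R=\infty$ then $\Theta$ is nondecreasing for every centre. In
that case $\Theta\equiv\omega$ if and only if $S$ is a vertical plane through
$q_0$.
\end{mainthm}

On a graphical strip with centre on the axis we have $p\equiv0$, so
$\Theta(r)=A(r)/r^3$. Hence Theorem \ref{A} contains the theorem of \cite{DGN},
with the same sharp constant. (If $G$ is defined only on an interval, that
theorem must be read for balls that do not reach the edge of the strip. One can
then extend $G$ from a compact subinterval to $\R$.)

The second theorem allows any characteristic set and gives estimates in ordinary
Kor\'anyi balls.

\begin{mainthm}\label{B}
There is a universal constant $C$ with the following property. If $S$ is an
area-stationary surface in $B(q_0,R)$, $R<\infty$, then the total negative
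variation of $\Theta$ on $(0,R/3]$ is at most $CA(R)/R^3$, and
\[
\frac{A(r)}{r^3}\le C\,\frac{A(R)}{R^3}\qquad\text{for all }0<r<R .
\]
If $q_0\in S$, then $A(R)\ge R^3/C$.
\end{mainthm}

The third theorem answers the question of \cite{DGN}, as posed, in the negative.
It also explains the form of the first two.

\begin{mainthm}\label{C}
\begin{enumerate}
\item[(a)] On the graphical strip $x=yt$ there are a point $q_0$ and a radius $r$
with $A(r)<\omega r^3$, and $A(r)/r^3$ fails to be nondecreasing. The
corresponding statement holds for every continuous homogeneous gauge that
depends only on $(|z|,t)$ and is nondecreasing in $|z|$.
\item[(b)] The factor in Theorem \ref{A} cannot be replaced by $1+o(r^2/R^2)$.
Theorem \ref{A} fails for area-stationary surfaces with curves of characteristic
points.
\item[(c)] Theorem \ref{B} fails if ``area-stationary'' is replaced by
``$H$-minimal''.
\end{enumerate}
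\end{mainthm}

As in \cite{DGN}, we integrate by parts against the generator of the dilations.
We also use the standard fact that the perimeter density of a family of
horizontal lines is given by a quadratic polynomial $J$ along each line (see
\cite{RR,HRR}). The main new point is the choice \eqref{gauge}. With it, the
derivative of $\Theta$ in Theorem \ref{A} is a nonnegative combination of the
leading coefficient of $J$ and of the value of $J$ at $s=2\tau/p$, a point that
may lie far outside the ball. Sign changes of $J$ produce an error. We bound it
by the angle that the projection of $\Sigma$ subtends at the centre.

By left translation we take $q_0=0$, unless stated otherwise. The letter $C$
denotes universal constants.

\section{Surfaces as curves of lines}

\subsection{The gauge}
We prove \eqref{compare}. The numbers $\rho^2$ and $\|q\|^2$ are the Euclidean
lengths of $(s^2+2p^2,4\tau)$ and $(s^2+p^2,4\tau-2ps)$. The difference of these
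vectors has length
\[
|p|\sqrt{p^2+4s^2}\le\tfrac2{\sqrt3}(s^2+p^2)\le\tfrac76\|q\|^2,
\]
which gives the upper bound. For the lower bound, use
$(4\tau-2ps)^2\le\frac{16}9(4\tau)^2+\frac{16}7(2ps)^2$ to get
\[
\tfrac{16}9\rho^4-\|q\|^4\ge\tfrac1{63}\big(49s^4-254s^2p^2+385p^4\big)\ge0 .
\]
We will write
\[
\Lambda=s^2+2p^2,\qquad N=(4p^4+16\tau^2)^{1/4}.
\]
Then
\begin{equation}\label{basic}
|p|\le N,\qquad|\tau|\le N^2,\qquad\Lambda\le\rho^2,\qquad
\max(s^2,N^2)\le\rho^2\le s^2+N^2 .
\end{equation}

\subsection{Horizontal lines}
Oriented horizontal lines are parametrized by
$L=(\phi,p,\tau)\in\mathcal L=(\R/2\pi\mathbb Z)\times\R^2$, the line $L$ being
\[
s\longmapsto F(s,L)=\big((s+ip)e^{-i\phi},\ \tau-\tfrac12ps\big).
\]
This agrees with \eqref{gauge} for $e=e^{-i\phi}$. The contact form
$dt-\frac12(x\,dy-y\,dx)$ pulls back to $d\tau-s\,dp+\frac12(s^2+p^2)\,d\phi$.

Let $u\mapsto L(u)$ be a $C^1$ curve. Write $F(s,u)=F(s,L(u))$, and denote
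$u$-derivatives by primes. Let $Z$ and $\nu$ be the horizontal vectors projecting
to $e^{-i\phi}$ and $ie^{-i\phi}$. Then
\begin{equation}\label{frame}
F_s=Z,\qquad F_u=p\phi'Z-J_s\,\nu+J\,T,
\end{equation}
where
\begin{equation}\label{J}
J=j_0+j_1s+j_2s^2,\qquad
j_0=\tau'+\tfrac12p^2\phi',\quad j_1=-p',\quad j_2=\tfrac12\phi' .
\end{equation}
Since $F_s\times F_u=-J\nu-J_sT$, the perimeter element is $|J|\,ds\,du$. If
$L'(u)\ne0$, the polynomial $J(\cdot,u)$ is not zero.

\subsection{Structure of stationary surfaces}
We use the following local description. It is due to Cheng, Hwang, Malchiodi and
Yang \cite[\S3]{CHMY} and to Ritor\'e and Rosales \cite[\S4]{RR}. (The
orthogonality and the $C^2$ regularity in (iii) are Theorem 4.16 and Proposition
4.19 in the arXiv version of \cite{RR}.) Every point $q$ of a $C^2$
area-stationary surface has a neighbourhood in the surface of one of three types.
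\begin{enumerate}
\item[(i)] $q\notin\Sigma$. The neighbourhood is foliated by horizontal
segments, whose direction field is $C^1$.
\item[(ii)] $q$ is isolated in $\Sigma$. The neighbourhood is a disc in the plane
swept out by the horizontal lines through $q$.
\item[(iii)] Near $q$, the set $\Sigma$ is a regular horizontal $C^2$ curve. The
neighbourhood is foliated by the horizontal segments that cross this curve
orthogonally.
\end{enumerate}

\begin{lemma}\label{structure}
Let $S$ be an area-stationary surface in $B=B(0,R)$, $R\le\infty$. There is a
one-dimensional $C^1$ submanifold $\Gamma\subset\mathcal L$, without boundary and
possibly disconnected, with the following properties. Let $u$ be a regular
parameter on each component, and let
$\Omega=\{(s,u)\in\R\times\Gamma:F(s,u)\in B\}$.
\begin{enumerate}
\item[(a)] $F:\Omega\to B$ is proper with image $S$. It is two-to-one over
$S\setminus\Sigma$, and $F^{-1}(\Sigma)=\{J=0\}$. Thus $\sigma_H$ is the image of
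$\frac12|J|\,ds\,du$.
\item[(b)] In $\Omega$, the set $\{J=0\}$ is locally a $C^1$ graph $s=a(u)$ with
\begin{equation}\label{orth}
a'=-p\phi' .
\end{equation}
Over points of type (iii) we have $J_s\neq0$. Near a zero lying over a point of
type (ii), $J$ does not change sign.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $W=\{(s,L)\in\R\times\mathcal L:F(s,L)\in B\}$. Let $\widehat S$ be the
closure in $W$ of the set of $(s,L)$ such that $F(s,L)\in S\setminus\Sigma$ and
$L$ is tangent to $S$ there. Over a neighbourhood of type (i) or (iii),
$\widehat S$ consists of the points paired with the lines of their leaves, in
both orientations. Over a neighbourhood of type (ii), it consists of the lines
through $q$ paired with their points. In each case the lines form a regular $C^1$
curve in $\mathcal L$, and $\widehat S$ is locally the product of an $s$-interval
with an arc of that curve.

For fixed $L$, the set $\{s:(s,L)\in\widehat S\}$ is therefore open and closed in
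$\{s:(s,L)\in W\}$. The latter set is an interval, because $B$ is convex in
$\R^3$. Hence $\widehat S=W\cap(\R\times\Gamma)$, where $\Gamma$ is the
projection of $\widehat S$. The local product structure shows that $\Gamma$ is a
$C^1$ submanifold. The map $F:W\to B$ is a circle bundle and
$\Omega=\widehat S$ is closed in $W$, so $F|_\Omega$ is proper.

Over points of types (i) and (iii), $F$ is a local diffeomorphism onto $S$. By
\eqref{frame}, $J$ vanishes there exactly over $\Sigma$, and $J_s\ne0$ at its
zeros. In case (iii) the curve $F(a(u),u)$ is orthogonal to $Z$, which is
\eqref{orth}. In case (ii) the preimage of $q$ is a graph $s=a(u)$.
Differentiating $F(a(u),u)=q$ gives \eqref{orth} and $J(a)=J_s(a)=0$. Hence
$J=j_2(s-a)^2$ with $j_2\ne0$.
\end{proof}

We regard $\rho$ as a function on $\R\times\Gamma$. It is even in $s$. For
$r<\frac{\sqrt3}2R$, the set $\{\rho\le r\}$ is a compact subset of $\Omega$ by
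\eqref{compare} and properness. A level set of $\rho$ meets each line at most
twice, so it has measure zero. In particular $\Theta$ is continuous and locally
of bounded variation on $(0,\frac{\sqrt3}2R)$.

\subsection{Densities}
Suppose $0\in S\setminus\Sigma$. After a rotation, $S$ is locally a graph
$y=f(x,t)$ with $f(0)=f_x(0)=0$. The functions $f(rx,r^2t)/r$ tend to $0$ in
$C^1_{\rm loc}$ as $r\to0$. So $\delta_{1/r}S$ converges in $C^1_{\rm loc}$ to a
vertical plane, on which $p=0$. Therefore
\begin{equation}\label{density}
\lim_{r\to0}\Theta(r)=\lim_{r\to0}\frac{A(r)}{r^3}
=\big|\{(x,t):x^4+16t^2<1\}\big|=\omega .
\end{equation}
If $0$ is an isolated point of $\Sigma$, then $S$ is locally the plane $t=0$.
There $\rho=|z|$ and $d\sigma_H=\frac12|z|\,dx\,dy$. Hence
$\Theta(r)=\pi/3>\omega$ for small $r$.

\section{The main identity}

Let $\eps=\sgn J$, and define on $\R\times\Gamma$
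\begin{equation}\label{E}
E=(2p\Lambda+8s\tau)(pj_0+2\tau j_1)+\big(16\tau^2(s^2+p^2)+4ps^3\tau\big)j_2 .
\end{equation}

\begin{lemma}\label{identity}
If $S$ is an area-stationary surface in $B(0,R)$ and
$0<r_1<r_2<\frac{\sqrt3}2R$, then
\begin{equation}\label{main}
\Theta(r_2)-\Theta(r_1)=\frac12\iint_{r_1<\rho<r_2}\frac{\eps E}{\rho^7}\,ds\,du .
\end{equation}
\end{lemma}

\begin{proof}
Let $V=\partial_u-p\phi'\partial_s$. We claim that
\begin{equation}\label{V}
\iint\eps\,Vf\,ds\,du=0\qquad\text{for all }f\in C^1_c(\Omega).
\end{equation}
Use the local coordinates $(\tilde s,u)$ with $\tilde s=s+\int p\phi'\,du$. They
preserve the measure and turn $V$ into $\partial_u$. By \eqref{orth}, the zero
set of $J$ is locally $\{\tilde s=\text{const}\}$. So $\eps$ is locally
independent of $u$ in these coordinates, and \eqref{V} follows by a partition of
unity.

Recall that $2t=2\tau-ps$. By \eqref{J} we have $V(2t)=2j_0+j_1s$, so
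\[
\partial_s(sJ)+V(2t)=3J .
\]
This is the dilation identity of \cite{DGN} in our coordinates. For
$g\in C_c^1(\Omega)$, add \eqref{V} with $f=2tg$ to
$\iint\partial_s(gs|J|)\,ds\,du=0$. This gives
\begin{equation}\label{first}
\iint\eps\,\big(3Jg+sJg_s+2t\,Vg\big)\,ds\,du=0 .
\end{equation}

From $\rho^4=\Lambda^2+16\tau^2$ we get $\rho^3\rho_s=s\Lambda$ and
\[
\rho^3V\rho=8\tau\tau'+2p\Lambda p'-ps\Lambda\phi'
=8\tau j_0-2p\Lambda j_1-(8\tau p^2+2ps\Lambda)j_2 .
\]
Since $\rho^4-s^2\Lambda=2p^2\Lambda+16\tau^2$, we find
\begin{align*}
\rho^3\big(\rho J-sJ\rho_s-2t\,V\rho\big)
&=(2p^2\Lambda+16\tau^2)J-(2\tau-ps)\,\rho^3V\rho\\
&=(2p^2\Lambda+8ps\tau)j_0+(4p\tau\Lambda+16s\tau^2)j_1\\
&\qquad+\big(16\tau^2(s^2+p^2)+4ps^3\tau\big)j_2\\
&=E .
\end{align*}
So for $g=\psi(\rho)$, with $\psi$ constant near $0$, \eqref{first} reads
\[
\iint\big(3\psi(\rho)+\rho\psi'(\rho)\big)|J|\,ds\,du
=\iint\psi'(\rho)\rho^{-3}\eps E\,ds\,du .
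\]
The level sets of $\rho$ are null, so by mollification we may take
$\psi(\rho)=\big(\max(\rho,r_1)^{-3}-r_2^{-3}\big)_+$. The left side becomes
$6(\Theta(r_1)-\Theta(r_2))$. The right side becomes
$-3\iint_{r_1<\rho<r_2}\eps E\rho^{-7}\,ds\,du$.
\end{proof}

\section{Proof of Theorem \ref{A}}

There are no points of type (iii), so $J$ does not change sign locally in
$\Omega$. The part of $\Omega$ over a component of $\Gamma$ is connected. We may
therefore orient each component so that $J\ge0$ on $\Omega$.

Since $\rho$ is even in $s$, we may replace $E$ in \eqref{main} by its even part.
Using $2(s^2+p^2)=\Lambda+s^2$, this part is
\begin{equation}\label{even}
E_0=2\Lambda Q+8s^2\tau^2j_2,\qquad
Q=p^2j_0+2p\tau j_1+4\tau^2j_2 .
\end{equation}
Note that $Q=p^2J(2\tau/p)$ when $p\ne0$.

\subsection*{The case $R=\infty$}
Now $J(s,u)\ge0$ for all real $s$. Hence $j_2\ge0$ and $Q\ge0$, so $E_0\ge0$ and
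$\Theta$ is nondecreasing.

\subsection*{The case $R<\infty$}
Put $\lambda=R/\sqrt2$, and fix $u$ with $N<R/2$. For $|s|\le\lambda$,
\eqref{compare} and \eqref{basic} give
$\|F(s,u)\|^2\le\frac43(s^2+N^2)<R^2$. Thus $J\ge0$ on $[-\lambda,\lambda]$. In
particular $j_0\ge0$, and the polynomial
\[
k(v)=j_0v^2+j_1v+j_2=v^2J(1/v)
\]
is nonnegative for $|v|\ge1/\lambda$. For $|v|\le1/\lambda$ we have
\[
k(v)+j_0\lambda^{-2}\ge j_0\lambda^{-2}+j_1v+j_2\ge0,
\]
because the middle expression is affine in $v$ and equals $k(\pm1/\lambda)$ at
the endpoints. So $k\ge-j_0\lambda^{-2}$ on $\R$. It follows that
$j_2\ge-j_0\lambda^{-2}$ and $Q\ge-4\tau^2j_0\lambda^{-2}$.

Using $s^2\le\Lambda$, $4|\tau|\le\rho^2$ and $4|\tau|\Lambda\le\frac12\rho^4$,
we get
\[
E_0\ge-16\tau^2\Lambda j_0\lambda^{-2}\ge-\tfrac12\rho^6j_0\lambda^{-2}.
\]
Where $\rho<R/2$ we have $s^2\le\lambda^2/2$. There the even part $j_0+j_2s^2$ of
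$J$ is at least $j_0/2$. Hence for $0<r_1<r_2<R/2$,
\[
\Theta(r_2)-\Theta(r_1)\ge-\frac1{2\lambda^2}\iint_{r_1<\rho<r_2}\frac J\rho\,ds\,du
=-\frac1{\lambda^2}\int_{r_1}^{r_2}\frac{d(r^3\Theta)}r .
\]
In terms of Stieltjes measures, this says
$(1+r^2\lambda^{-2})\,d\Theta+3r\lambda^{-2}\Theta\,dr\ge0$. Multiplying by
$(1+r^2\lambda^{-2})^{1/2}$ gives
$d\big[(1+r^2\lambda^{-2})^{3/2}\Theta\big]\ge0$, as required.

In both cases the lower bound $\omega$ follows from the densities computed in
Section 2.4.

\subsection*{Equality}
Let $R=\infty$ and $\Theta\equiv\omega$. Then $0\in S$, and $0\notin\Sigma$
because $\pi/3\neq\omega$. By \eqref{main} and \eqref{even}, $Q=\tau^2j_2=0$ on
$\Gamma$.

Suppose $j_2\ne0$ on an interval. On that interval $\tau\equiv0$, so $j_0=p^2j_2$
and $0=Q=p^4j_2$. Hence $p=j_0=0$, and $F(0,u)=0$ is characteristic. This is a
contradiction.

Thus $j_2\equiv0$. Since $J$ is nonnegative and not the zero polynomial, $j_1=0$
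and $j_0>0$. Then $Q=0$ gives $p=0$. Each component of $\Gamma$ is therefore open
and closed in a line $\{\phi=\text{const},\ p=0\}$ of $\mathcal L$, so it sweeps
out a vertical plane through $0$. Since $S$ is embedded, it is a single such
plane. The converse is clear. \qed

\begin{cor}\label{cor}
Let $S$ be an $H$-minimal surface in $\HH^1$ with at most isolated characteristic
points. For every $q_0\in S$ and all $0<r<r'$,
\[
\frac{3\sqrt3}8\,\omega\le\frac{A(r)}{r^3}\le5\,\frac{A(r')}{r'^3}.
\]
\end{cor}

\begin{proof}
Let $\alpha^2=13/6$ and $\beta^2=3/4$, so that $(\alpha/\beta)^3<5$. By
\eqref{compare},
\[
\beta^3\Theta(\beta r)\le A(r)/r^3\le\alpha^3\Theta(\alpha r).
\]
Theorem \ref{A} gives the first inequality. It also gives the second when
$\alpha r\le\beta r'$. Otherwise $r'/r<\alpha/\beta$, and the second follows from
$A(r)\le A(r')$.
\end{proof}

\section{Proof of Theorem \ref{B}}

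Now $J$ may change sign. For fixed $u$ and $s>0$, put
\[
P(s)=\eps(s)E(s)+\eps(-s)E(-s),\qquad
D(u)=\int_0^\infty\frac{\max(-P(s),0)}{\rho^7}\,ds .
\]
By dilation we assume $R=3$, and we may assume $A(3)<\infty$. By \eqref{main} and
$N\le\rho$, the total negative variation of $\Theta$ on $(0,1]$ is at most
$\frac12\int_{N<1}D\,du$. We will show that
\begin{equation}\label{goal}
\int_{N<1}D\,du\le CA(3).
\end{equation}

Let $M(u)=|j_0|+|j_1|+|j_2|$. If $N<2$ and $|s|\le1$, then
$\|F(s,u)\|^2\le20/3<9$. All norms on the space of quadratic polynomials are
equivalent, so
\begin{equation}\label{mass}
\int_{N<2}M\,du\le C\int_{N<2}\int_{-1}^1|J|\,ds\,du\le CA(3).
\end{equation}

\subsection{An estimate on one line}

\begin{lemma}\label{line}
For every $u$,
\[
D(u)\le CM(u)+C\sum_a\frac{|a|\,|J_s(a)|}{a^2+p^2},
\]
where the sum is over the simple roots $a$ of $J(\cdot,u)$ with $0<|a|<1$.
\end{lemma}

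\begin{proof}
If $N=0$ then $E=0$, so assume $N>0$. If $j_0j_1\neq0$, put
\[
b=\Big|\frac{j_0}{j_1}\Big|,\qquad
\mu=\frac{b|j_1|}{b^2+N^2}=\frac{|j_0|}{b^2+N^2}.
\]
Otherwise put $\mu=0$. We first prove
\begin{equation}\label{Dmu}
D\le C(|j_2|+\mu).
\end{equation}
We use \eqref{basic} throughout. Call a term \emph{negligible} if its absolute
value is at most $C|j_2|N^2\rho^4$. Such terms contribute at most $C|j_2|$ to
$D$, because $\int_0^\infty N^2\rho^{-3}\,ds\le\frac32$. The term containing
$j_2$ in \eqref{E} is negligible. All but finitely many $s>0$ fall into one of
two cases.

\smallskip
\emph{Case 1: $J(s)J(-s)>0$.} Then $|j_1|s<|j_0+j_2s^2|$ and
$\eps(\pm s)=\sgn(j_0+j_2s^2)$. Hence $\eps(s)j_0\ge|j_0|-2|j_2|s^2$. Up to
negligible terms,
\[
P=4\eps(s)\Lambda p\,(pj_0+2\tau j_1)\ge4\Lambda|p|\,\big(|pj_0|-2|\tau j_1|\big).
\]
The negative part of the last expression is at most $8\Lambda|p\tau j_1|$. This
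is negligible where $|j_1|\le2|j_2|s$.

For the remaining $s$ we have $|j_1|s<|j_0|+\frac12|j_1|s$. So $j_0j_1\ne0$ and
$s<2b$. Moreover, the negative part vanishes unless $|p|b<2|\tau|$, and in that
event $|p\tau|\le\min(N^3,2N^4/b)$. The contribution to $D$ is therefore at most
\[
8|p\tau j_1|\int_0^{2b}\rho^{-5}\,ds
\le C|p\tau j_1|\min\Big(\frac b{N^5},\frac1{N^4}\Big)
\le C|j_1|\min\Big(\frac b{N^2},\frac1b\Big)\le C\mu .
\]

\smallskip
\emph{Case 2: $J(s)J(-s)<0$.} Then $|j_0+j_2s^2|<|j_1|s$ and
$\eps(\pm s)=\pm\sgn j_1$. Up to negligible terms,
\[
P=16\,(\sgn j_1)\,s\tau\,(pj_0+2\tau j_1)\ge-16s|p\tau j_0| .
\]
The last expression is negligible where $|j_0|\le2|j_2|s^2$.

For the remaining $s$ we have $\frac12|j_0|<|j_1|s$. So $j_0j_1\ne0$ and $s>b/2$.
The contribution to $D$ is at most
\[
16N^3|j_0|\int_{b/2}^\infty\rho^{-6}\,ds
\le\frac{CN^3|j_0|}{\max(b,N)^5}\le C\mu .
\]
This proves \eqref{Dmu}.

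\smallskip
It remains to bound $\mu$ when $j_0j_1\ne0$. We have $\mu\le|j_1|/b$, so
$\mu\le8M$ if $b\ge\frac12$ or $|j_1|\le8b|j_2|$. Suppose neither holds. Then
$|J_s-j_1|<\frac12|j_1|$ on $[-2b,2b]$. Since $|J(0)|=b|j_1|$, the polynomial $J$
has a root $a$ with
\[
\tfrac23b\le|a|\le2b<1,\qquad|J_s(a)|\ge\tfrac12|j_1| .
\]
As $a^2+p^2\le4(b^2+N^2)$, we get $\mu\le12\,|a|\,|J_s(a)|/(a^2+p^2)$.
\end{proof}

\subsection{An estimate along the characteristic set}
Let $\mathcal Z=\{(s,u)\in\Omega:J=0,\ J_s\ne0\}$. By Lemma \ref{structure}, this
is the preimage of the set of non-isolated points of $\Sigma$. So it is a $C^1$
curve without boundary, and it is closed in $\Omega$. We parametrize it locally
as $s=a(u)$ and orient it by $u$. At most two of its points lie over each $u$.

The next lemma is a local form of a classical fact: the total angle that a plane
curve subtends at a point is controlled by its total curvature.

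\begin{lemma}\label{angle}
We have
\[
\int_{\mathcal Z\cap\{N<1,\ 0<|a|<1\}}\frac{|a|\,|J_s(a)|}{a^2+p^2}\,du\le CA(3).
\]
\end{lemma}

\begin{proof}
For $\eta>0$, define $a_\eta=\sqrt{a^2+\eta^2}$ and $h=\arctan(p/a_\eta)$ on
$\mathcal Z$. By \eqref{orth} and \eqref{J}, we have $a'=-p\phi'$ and
$p'=a\phi'-J_s(a)$. Therefore
\begin{equation}\label{h}
h'=\frac{a_\eta p'-paa'/a_\eta}{a_\eta^2+p^2}
=\frac a{a_\eta}\,\phi'-\frac{a_\eta J_s(a)}{a_\eta^2+p^2}.
\end{equation}

Fix a smooth function $\chi$ of $(s,p,\tau)$ with $0\le\chi\le1$, equal to $1$ on
$\{\rho^2\le2\}$ and compactly supported in $\{\rho<2\}$. Its restriction to
$\mathcal Z$ has compact support, because $2<\frac{\sqrt3}2R$. On this support
$N<2$, and
\[
|\chi'|\le C(|a'|+|p'|+|\tau'|)\le CM .
\]
The sign of $J_s$ is constant on each component of $\mathcal Z$. Multiply
\eqref{h} by $\chi\sgn J_s$ and integrate by parts. Using \eqref{mass}, we obtain
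\[
\int_{\mathcal Z}\chi\,\frac{a_\eta|J_s(a)|}{a_\eta^2+p^2}\,du
\le\int_{\mathcal Z}\Big(\chi|\phi'|+\frac\pi2|\chi'|\Big)du
\le C\int_{N<2}M\,du\le CA(3).
\]
By \eqref{basic}, $\chi=1$ where $N<1$ and $|a|<1$. Let $\eta\to0$ and apply
Fatou's lemma.
\end{proof}

\subsection{Conclusion}
If $N(u)<1$, every root in Lemma \ref{line} gives a point $(a,u)$ of $\Omega$,
hence of $\mathcal Z$. So Lemmas \ref{line} and \ref{angle}, together with
\eqref{mass}, prove \eqref{goal}. This is the bound on the negative variation.

Since $\Theta(1)\le A(3)$, it follows that $\Theta(r)\le CA(3)$ for $0<r\le1$.
For $r\le\frac12$, \eqref{compare} then gives
$A(r)/r^3\le8\Theta(2r)\le CA(3)$. For $\frac12<r<3$ this bound is trivial.

If $q_0\in S\setminus\Sigma$, let $r\to0$ and use \eqref{density} to get
$A(R)\ge R^3/C$. If $q_0\in\Sigma$, choose $q\in S\setminus\Sigma$ so close to
$q_0$ that $B(q,R/2)\subset B(q_0,R)$, and apply that bound in $B(q,R/2)$. \qed

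\section{Proof of Theorem \ref{C}}

\subsection*{(a)}
The closed unit ball of a gauge as in the statement is a compact neighbourhood of
$0$ of the form $K=\{(z,t):t\in I,\ |z|\le\ell(t)\}$. By the blow-up in Section
2.4, at any noncharacteristic point $q_0$ of a surface $S$,
\[
\lim_{r\to0}r^{-3}\sigma_H(S\cap q_0\,\delta_rK)=\omega_K:=2\int_I\ell(t)\,dt .
\]
For the Kor\'anyi gauge, $\omega_K=\omega$. It suffices to find a centre and a
radius on the strip for which the ratio is less than $\omega_K$.

First consider the plane $\Pi=\{t=0\}$ and the point $q_0$ with coordinates
$(x,y,t)=(0,y_0,0)$, where $y_0$ is large. On $\Pi$ use the coordinates
$\xi=y-y_0$ and $v=y_0x/2$. Then $q_0^{-1}(x,y,0)=(2v/y_0,\xi,v)$, so
\[
\Pi\cap q_0K=\{v\in I,\ \xi^2+4v^2y_0^{-2}\le\ell(v)^2\}.
\]
On this set,
\[
d\sigma_H=\tfrac12|z|\,dx\,dy
=\sqrt{(1+\xi/y_0)^2+4v^2y_0^{-4}}\,d\xi\,dv
=\big(1+\xi/y_0+O(y_0^{-4})\big)\,d\xi\,dv .
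\]
The term $\xi/y_0$ integrates to zero. The function $\ell$ is bounded, and it is
bounded away from zero near $v=0$. So there is $c>0$ such that, for large $y_0$,
\[
\sigma_H(\Pi\cap q_0K)=2\int_I\sqrt{(\ell^2-4v^2y_0^{-2})_+}\,dv+O(y_0^{-4})
\le\omega_K-cy_0^{-2}+O(y_0^{-4}).
\]
Fix $y_0$ so that this is less than $\omega_K$ and $q_0K\subset\{y>0\}$.

The graphical strips $S_k=\{x=kyt\}$, $k>0$, contain $q_0$. In $\{y>0\}$ they are
the graphs $t=x/(ky)$, which converge locally smoothly to $\Pi$ as $k\to\infty$.
Since $q_0K$ is compact,
\[
\limsup_{k\to\infty}\sigma_H(S_k\cap q_0K)\le\sigma_H(\Pi\cap q_0K)<\omega_K .
\]
Fix a large $k$ and apply $\delta_{\sqrt k}$, which maps $S_k$ onto $\{x=yt\}$.

\subsection*{(b)}
Consider the helicoid $\{(se^{iu},u):s,u\in\R\}$, one of the area-stationary
surfaces of \cite{RR}. It has $\phi=-u$, $p=0$, $\tau=u$ and $J=1-s^2/2$. Its
characteristic set consists of the curves $s=\pm\sqrt2$, which satisfy
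\eqref{orth}. It is properly embedded in $\HH^1$ and has no characteristic points
in $B(0,1)$. For $r<1$,
\[
\Theta(r)=\frac{A(r)}{r^3}=\omega-\frac{r^2}2\iint_{s^4+16u^2<1}s^2\,ds\,du .
\]
Taking $R=1$ proves the first assertion. Taking $R=\infty$ proves the second.

\subsection*{(c)}
The smooth properly embedded surface $\{y^2+(t+xy/2)^2=1\}$ is swept out by the
horizontal lines with $\phi=0$, $p=\cos u$, $\tau=\sin u$. It is therefore
$H$-minimal. Here $J=\cos u+s\sin u$, so the balls centred at $0$ satisfy
$A(R)\le4\pi R(1+R)$. Hence $A(R)/R^3\to0$ as $R\to\infty$, for every centre.
This contradicts each conclusion of Theorem \ref{B}. \qed

\end{document}
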